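\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\medskip}

\begin{document}

\title{On the dynamics of a soliton and a wave of comparable mass in the nonlinear Schroedinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[
i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12W_\e'(\psi)+V(x)\psi,\qquad x\in\R^N,\quad N\le3,
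\]
with initial data made of a soliton of radius $\e$ and of an $H^1$ wave whose mass and energy are not small. We determine the joint dynamics as $\e\to0$ on every bounded time interval (Theorem \ref{main}). If $N=2,3$, the soliton obeys Newton's law and the wave obeys the linear Schroedinger equation. If $N=1$, Newton's law fails: the soliton becomes a moving Dirichlet wall, which is accelerated by the pressure $\frac12|\partial_x\varphi|^2$ of the wave $\varphi$ on its two sides. The nonresonance conditions that we need can be achieved by an arbitrarily small change of the nonlinearity.
\end{abstract}

\tableofcontents

\section{Introduction}

A solution of a nonlinear field equation often consists of a concentrated part, which resembles a particle, and of a spread part, which resembles a linear wave. Benci, Ghimenti and Micheletti \cite{BGM} developed this picture for the equation
\begin{equation}\label{nse}
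i\partial_t\psi=-\tfrac12\Delta\psi+\tfrac12W_\e'(\psi)+V(x)\psi ,
\end{equation}
whose solitons have radius of order $\e$. Their equation of motion contains the external force $-\nabla V$ and a second force, the pressure of the wave on the soliton. Under their hypotheses the mass of the wave tends to zero with $\e$, and the pressure disappears in the limit. Here we ask what happens when the wave does not disappear. Does the soliton swallow it? If not, does the wave push the soliton, or guide it as in de Broglie's theory? (For a different equation, whose solitons tend to follow Bohmian trajectories, see \cite{AB}.)

Newton's law for solitons goes back to Bronski and Jerrard \cite{BJ} and to Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}. It has been sharpened in \cite{Ke,HZ} and recently proved for the cubic--quintic equation in \cite{AC}. Much longer times are treated in \cite{BM,GS}, and asymptotic stability in \cite{Cu}. In all these works the wave is small in $L^2$ compared with the soliton. Radiation pressure on solitons has been computed formally and numerically in the physics literature, see e.g.\ \cite{FLR}. We do not know of a rigorous derivation of a coupled wave--particle dynamics from (\ref{nse}).

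Smallness of the wave is essential to the usual method. A soliton is stable because it minimizes the energy at fixed mass. A large wave is a reservoir of mass, and transferring a mass $\eta$ from the wave to the soliton releases an energy of order $\eta/\e^2$. No conservation law forbids this. We have to prove that only a mass $O(\e^2)$ is transferred during $\e^{-2}$ periods of the soliton. To this end we separate the wave from the soliton by its frequency in time, and we show that its charge is almost conserved, in the spirit of the Manley--Rowe relations of nonlinear optics. This gives orbital stability under perturbations that are small in $\dot H^1$ but large in $L^2$ (Proposition \ref{stab}). The limit equations then follow from the balance of momentum.

\subsection{Notations}

We identify $\mathbb C$ with $\R^2$ and set
\begin{align*}
&\la f,h\ra=\re\int f\bar h,\qquad \mathbf P(f)=\im\int\bar f\,\nabla f,\qquad \la x\ra=(1+|x|^2)^{1/2},\\
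&\|f\|_\loc=\|\la x\ra^{-3}f\|_2,\qquad \|f\|_X=\|\nabla f\|_2+\|f\|_{L^2(B_1(0))},\\
&\|f\|_*=\|f\|_\loc\ \text{ if }N\le2,\qquad \|f\|_*=\sup_y\|f\|_{L^4(B_1(y))}\ \text{ if }N=3 .
\end{align*}
$X$ is the completion of $H^1$ for $\|\cdot\|_X$. It is $\dot H^1$ if $N=3$, and it contains the constants if $N\le2$. Poincar\'e's inequality on a chain of balls gives $\|f(\cdot+y)\|_X\lesssim\la y\ra^{1/2}\|f\|_X$. Hence $\|\la x\ra^{-3}f\|_{H^1}\lesssim\|f\|_X$, and bounded sets of $X$ are precompact for $\|\cdot\|_\loc$. Also $\|f\|_\loc\lesssim\|f\|_*\lesssim\|f\|_X$.

\subsection{Statement of the problem}

As in \cite{BGM}, $W_\e(\psi)=\e^{-N-2}W(\e^{N/2}|\psi|)$. We put $G(z)=\frac12W(|z|)$ and $g=\nabla G$, so that $\frac12W_\e'(\psi)=\e^{-N/2-2}g(\e^{N/2}\psi)$. We fix $\omega>0$ and a positive radial solution $U\in H^1$ of
\[
L_0U+g(U)=0,\qquad L_0=-\tfrac12\Delta+\omega .
\]
The soliton $U_\e(x)=\e^{-N/2}U(x/\e)$ has mass $m=\int U^2$. We study (\ref{nse}) with the data
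\begin{equation}\label{data}
\begin{gathered}
\psi_\e(0,x)=U_\e(x-\bar q)e^{i\bar v\cdot x}+\varphi_{0,\e}(x),\\
\varphi_{0,\e}\to\varphi_0\ \text{ in }H^1,\qquad \|\varphi_{0,\e}\|_{L^2(B_\e(\bar q))}=O(\e).
\end{gathered}
\end{equation}
There is no restriction on the size of $\varphi_0$. The last condition is automatic if $N=3$. If $N=2$, every $\varphi_0\in H^1$ is the limit of such a family. If $N=1$, the possible limits are the functions with $\varphi_0(\bar q)=0$, and one can take $\varphi_{0,\e}=\varphi_0$.

By a solution we mean a function $\psi\in C([0,\infty),H^1)$ which solves (\ref{nse}), conserves mass and energy, and satisfies $\frac d{dt}\mathbf P(\psi)=-\int\nabla V|\psi|^2$. It exists and is unique, for instance, if $W$ has energy subcritical growth and $W(s)\ge-C(s^2+s^\nu)$ with $2<\nu<2+4/N$, see \cite{Ca}.

Linearization at $U$ leads to the operators
\[
L_\pm=-\tfrac12\Delta+V_\pm,\qquad V_+=\omega+\tfrac12W''(U),\qquad V_-=\omega+\frac{W'(U)}{2U},
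\]
and to the system
\begin{equation}\label{eig}
L_+a=\lambda b,\qquad L_-b=\lambda a .
\end{equation}
We call $\lambda\in\R$ an eigenvalue if (\ref{eig}) has a nonzero solution in $H^1\times H^1$. Let $\Lambda$ be the closure of the set of eigenvalues. Then $\Lambda=-\Lambda$ and $0\in\Lambda$.

\subsection{The main results}

Our assumptions are the following.

\begin{description}
\item[(i)] $G\in C^5(\R^2)$ and $|D^5G(z)|\le C(1+|z|)$. For some $p\ge3$ with $p>1+4/N$ we have $|D^jG(z)|\le C|z|^{p+1-j}$ for $|z|\le1$ and $j\le2$.
\item[(ii)] $V\in C^2(\R^N)$, and $V$, $\nabla V$, $D^2V$ are bounded.
\item[(iii)] (Stability.) $\la L_+f,f\ra\ge c\|f\|_{H^1}^2$, with $c>0$, for all real $f$ orthogonal to $U,\partial_1U,\dots,\partial_NU$.
\item[(iv)] (Nonresonance.) For $\lambda=\omega$, (\ref{eig}) has no nonzero solution in $X\times X$. Moreover $\omega\notin\Lambda+\Lambda$ and $2\omega\notin\Lambda$.
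\end{description}

\begin{theorem}\label{main}
Let $N\le3$ and assume (i)--(iv). Let $\psi_\e$ be a solution of (\ref{nse}), (\ref{data}), and let $T>0$. For small $\e$ and $t\in[0,T]$,
\[
\psi_\e(t,x)=e^{i\theta_\e(t)}U_\e(x-q_\e(t))+\varphi_\e(t,x),
\]
where, with $C$ independent of $\e$ and $T$,
\begin{equation}\label{bound}
\|\varphi_\e(t)\|_{H^1}+\e^{-1}\|\varphi_\e(t)\|_{L^2(B_\e(q_\e(t)))}+|\dot q_\e(t)|\le C .
\end{equation}
As $\e\to0$, $q_\e\to q$ in $C^1([0,T])$ and $\varphi_\e\to\varphi$ in $C([0,T],L^2)$. The limit satisfies $q(0)=\bar q$, $\dot q(0)=\bar v$, $\varphi(0)=\varphi_0$ and the following equations.
\begin{itemize}
\item[(a)] If $N=2,3$,
\[
\ddot q=-\nabla V(q),\qquad i\partial_t\varphi=-\tfrac12\Delta\varphi+V\varphi\quad\text{in }\R^N .
\]
\item[(b)] If $N=1$,
\begin{equation}\label{piston}
\left\{\begin{array}{l}
i\partial_t\varphi=-\frac12\partial_x^2\varphi+V\varphi\quad\text{for }x\ne q(t),\qquad\varphi(t,q(t))=0,\\[2mm]
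m\ddot q=-mV'(q)+\frac12|\partial_x\varphi(t,q(t)^-)|^2-\frac12|\partial_x\varphi(t,q(t)^+)|^2 .
\end{array}\right.
\end{equation}
The traces exist in $L^2_\loc(0,T)$, and $(q,\varphi)$ is the only solution with these data such that $q\in C^1$ and $\varphi\in L^\infty H^1\cap CL^2$.
\end{itemize}
\end{theorem}

Thus in dimensions two and three the wave neither pushes nor guides the particle, however large it is. In dimension one the pressure really changes the motion.

\begin{cor}\label{push}
Let $N=1$ and $V=0$, and let $\varphi_0\neq0$ vanish for $x\ge\bar q$. Then $\dot q$ is strictly increasing.
\end{cor}

The next theorem shows that (iv), as well as the flatness of $W$ at the origin, holds for a dense set of nonlinearities with a stable soliton.

\begin{theorem}\label{dense}
Let $W\in C^\infty(0,\infty)$ satisfy $|W^{(j)}(s)|\le Cs^{r_0-j}$ for $s\le1$, $j\le5$ and some $r_0>2$, and $|W^{(5)}(s)|\le Cs$ for $s\ge1$. Let $(U,\omega)$ satisfy (iii). For every $\eta>0$ there is a nonlinearity $\tilde W$ with a soliton $(\tilde U,\tilde\omega)$ such that (i), (iii), (iv) hold and
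\[
\sup|\tilde W''-W''|+\|\tilde U-U\|_{H^1}+|\tilde\omega-\omega|\le\eta .
\]
\end{theorem}

\begin{rem}\rm
Theorem \ref{dense} applies to $W=-s^{r}$, $2<r<2+4/N$, for which (iii) is classical \cite{We,Kw}. This gives examples with global solutions in each dimension.
\end{rem}

\begin{rem}\rm
The condition $p>1+4/N$ is dictated by scaling, since the self-interaction of the wave has size $\e^{N(p-1)/2-2}$. Conditions (iii) and (iv) are not needed in \cite{BGM}; they are the price of a large wave. They allow internal modes and embedded eigenvalues, and no Fermi golden rule is required. Assumption (i) covers the cubic--quintic nonlinearity in $\R^3$, but we have not checked (iv) for it.
\end{rem}

\section{The linearized dynamics}

In this section $\e$ does not appear. We construct the quadratic form that measures the charge of the wave, and we prove Theorem \ref{dense}.

\subsection{The spectrum of the linearized equation}

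Let $Lz=L_0z+g'(U)z=L_+\re z+iL_-\im z$, and let $S(t)$ be the flow of $i\partial_tz=Lz$. It preserves $\la Lz,z\ra$ and $\la iz,z'\ra$. We recall the standard consequences of (iii), see \cite{We}. The kernel of $L$ is spanned over $\R$ by $iU$ and the $\partial_jU$. The radial function $\Theta=-L_+^{-1}U$ decays exponentially, like $U$, and $\la\Theta,U\ra>0$. We have $H^1=Z_0\oplus Z$, where
\[
Z_0=\operatorname{span}_\R\{iU,\partial_jU,\Theta,ix_jU\},\qquad Z=\{z:\ \la iz,\zeta\ra=0\ \ \forall\zeta\in Z_0\}.
\]
Both spaces are invariant, $S(t)$ is affine in $t$ on $Z_0$, and $\la Lz,z\ra\approx\|z\|^2_{H^1}$ on $Z$. We write $z_\perp$ for the component of $z$ in $Z$.

For $\vec z=(z,\bar z)$ the equation reads
\[
i\partial_t\vec z=H\vec z,\qquad H=J(L_0+\mathcal V),\qquad J=\operatorname{diag}(1,-1),
\]
where $\mathcal V(x)$ is a real symmetric matrix which decays exponentially. The equation $Hf=\lambda f$ is (\ref{eig}) for $a=f_1+f_2$, $b=f_1-f_2$. Let $(\cdot,\cdot)$ be the Hermitian $L^2$ product, and let $Z^c$ be the complex span of $\{\vec z:z\in Z\}$. On $Z^c$ the operator $H$ is invertible, and it is self-adjoint for the product $[f,h]=((L_0+\mathcal V)f,h)$. Its essential spectrum is $\{|\lambda|\ge\omega\}$.

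\begin{lemma}\label{Lspec}
A solution $f\in X$ of $Hf=\lambda f$ with $\lambda\ne\pm\omega$ belongs to $H^1$. The set $\Lambda\cup\{\pm\omega\}$ is compact and countable. Only (iii) and the exponential decay of $\mathcal V$ and $\nabla\mathcal V$ are needed for this.
\end{lemma}

\begin{pf}
We have $(\lambda-\omega J)f=-\frac12J\Delta f+J\mathcal Vf\in H^{-1}$ and $\nabla f\in L^2$, so $f\in H^1$. Real eigenfunctions satisfy the virial identity
\begin{equation}\label{virial}
\int|\nabla a|^2+|\nabla b|^2=\int (x\cdot\nabla V_+)\,a^2+(x\cdot\nabla V_-)\,b^2 .
\end{equation}
Hence a sequence of eigenfunctions with $\|f_n\|_\loc=1$ is bounded in $X$, and a subsequence has a nonzero weak limit. By the equation the eigenvalues are bounded, and their limit points are eigenvalues or $\pm\omega$. Countability follows from the self-adjointness of $H$.
\end{pf}

From now on (i)--(iv) hold. Since $\omega\notin\Lambda$, only finitely many points of the spectrum lie in $(-\omega,\omega)$. They are eigenvalues with exponentially decaying eigenfunctions. The next lemma identifies the norm that degenerates at $\pm\omega$.

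\begin{lemma}\label{Lnorm}
For $f\in Z^c$ we have $\|\omega JH^{-1}f-f\|_2\lesssim\|f\|_X$, and
\[
\mathcal B(f):=\big[\,|1-\omega^2H^{-2}|f,f\big]\approx\|f\|_X^2 .
\]
Consequently $\|S(t)\|\lesssim\la t\ra$ on $X$, as well as on $H^1$ and $H^{-1}$.
\end{lemma}

\begin{pf}
Write $y=H^{-1}f=y_0+y_1$ with $y_0=L_0^{-1}Jf$. Then $\|y_0\|_\loc\lesssim\|f\|_\loc$ and $(L_0+\mathcal V)y_1=-\mathcal Vy_0$. The component of $y_1$ in the kernel of $L_0+\mathcal V$ is fixed by the condition $y\in Z^c$, which involves $y_0$ only through products with exponentially decaying functions. Therefore $\|y_1\|_{H^1}\lesssim\|f\|_\loc$. This gives the first estimate, and it shows that $H^{-1}$ is bounded for $\|\cdot\|_X$.

Next, $[y,y]=(Jf,y)$ and $(Jf,y_1)=(y_0,L_0y_1)=-(y_0,\mathcal Vy)$. The absolute value in $\mathcal B$ only affects the finitely many eigenvalues in $(-\omega,\omega)$. So
\[
\mathcal B(f)=\big((L_0-\omega^2L_0^{-1})f,f\big)+O(\|f\|^2_\loc).
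\]
The symbol of $L_0-\omega^2L_0^{-1}$ lies between $\frac12|\xi|^2$ and $|\xi|^2$. Thus
\[
\tfrac12\|\nabla f\|_2^2-C\|f\|_\loc^2\le\mathcal B(f)\le C\|f\|_X^2 .
\]
Suppose that $\|f_n\|_X=1$ and $\mathcal B(f_n)\to0$. Then a subsequence has a nonzero weak limit in $X$, and $(1-\omega^2H^{-2})f_n\to0$ in $H^1$. The functions $f_n^\pm=\frac12(1\pm\omega H^{-1})f_n$ are bounded in $X$, their sum is $f_n$, and $(H\mp\omega)f_n^\pm\to0$ in $H^{-1}$. By (iv) their weak limits vanish, a contradiction.

The last claim holds because $e^{-itH}$ preserves $\mathcal B$ and $[\cdot,\cdot]$. For $H^{-1}$ one uses duality and the invariance of $\la iz,z'\ra$.
\end{pf}

\begin{lemma}\label{Lres}
Let $B(\nu)=(\nu+i0-JL_0)^{-1}J\mathcal V$. On every closed subset of $\R$ disjoint from $\Lambda\cup\{\pm\omega\}$, the operator $1-B(\nu)$ has an inverse which is uniformly bounded for $\|\cdot\|_\loc$.
\end{lemma}

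\begin{pf}
By the limiting absorption principle \cite{Ag}, $B(\nu)$ is compact and norm continuous for $\nu\ne\pm\omega$, and it tends to $0$ as $|\nu|\to\infty$. It remains to prove injectivity. Let $f=B(\nu)f$ and $h=\mathcal Vf$. If $|\nu|<\omega$, then $f\in H^2$. If $\nu>\omega$, then $f_2\in H^2$, and both $(f,h)$ and $(f_2,h_2)$ are real. Hence $\im((\nu+i0-L_0)^{-1}h_1,h_1)=0$, that is, $\hat h_1$ vanishes on the sphere $\frac12|\xi|^2=\nu-\omega$. Since $h_1$ decays rapidly, this implies $f_1\in H^2$ \cite[Theorem 3.2]{Ag}. The case $\nu<-\omega$ is symmetric. As $\nu$ is not an eigenvalue, $f=0$.
\end{pf}

\subsection{Definition of the charge of the wave}

Let $D=i\partial_t$, so that $a(D)e^{-i\nu t}=a(\nu)e^{-i\nu t}$. If $a$ is a constant plus a $C_c^\infty$ function, we call $a(D)$ a \emph{filter}. It is a multiple of the identity plus a convolution in time with a Schwartz function. Put
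\[
\delta=\tfrac1{20}\min\{\dist(\omega,\Lambda+\Lambda),\ \dist(2\omega,\Lambda)\}>0 .
\]
Since $0\in\Lambda$, we have $\omega\ge\dist(\omega,\Lambda)\ge20\delta$. Take an even $\chi\in C_c^\infty(-8\delta,8\delta)$ with $0\le\chi\le1$ and $\chi=1$ on $[-7\delta,7\delta]$. Define
\[
\kappa(\nu)=\chi(\nu-\omega)-\chi(\nu+\omega),\qquad \K f(t)=-i\kappa(D)f(t)=\int k(s)f(t+s)\,ds .
\]
The kernel $k$ is real and odd, and all its moments vanish. The \emph{charge of the wave} is
\[
\mathcal C(z)=\la Az,z\ra,\qquad Az=i\int k(s)S(s)z\,ds .
\]
The operator $A$ is symmetric, bounded on $H^1$ and on $X$, and zero on $Z_0$. In vector form it is $J\kappa(H)\vec z_\perp$. The form $\mathcal C$ is conserved by $S(t)$. Since $\la iS(s)z,z\ra$ is odd in $s$,
\begin{equation}\label{half}
\int_0^\infty k(s)\la iz,S(s)z\ra\,ds=\int_{-\infty}^0k(s)\la iz,S(s)z\ra\,ds=-\tfrac12\mathcal C(z).
\end{equation}

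\begin{lemma}\label{Lcharge}
For $z\in H^1$ we have $\|Az-z\|_2\lesssim\|z\|_X$, and
\begin{equation}\label{coer}
c\,\dist_X(z,\ker L)^2-C\la z,U\ra^2\le\la Lz,z\ra-\omega\,\mathcal C(z)\le C\|z\|_X^2 .
\end{equation}
\end{lemma}

\begin{pf}
Write $z=z_\perp+\alpha\Theta+i(\beta\cdot x)U+z'$ with $z'\in\ker L$, and let $f=\vec z_\perp$. Then $\la z,U\ra=\alpha\la\Theta,U\ra$. Since $J=(L_0+\mathcal V)H^{-1}$ on $Z^c$,
\[
\la Lz,z\ra-\omega\,\mathcal C(z)=\tfrac12\big[(1-\omega H^{-1}\kappa(H))f,f\big]+\tfrac m2|\beta|^2-\la\Theta,U\ra\alpha^2 .
\]
On the spectrum of $H$ we have $1-\omega\kappa(\lambda)/\lambda\approx|1-\omega^2/\lambda^2|$, so Lemma \ref{Lnorm} gives (\ref{coer}). We also have $|\kappa(\lambda)-\omega/\lambda|^2\lesssim|1-\omega^2/\lambda^2|$ there. So both terms in
\[
J\kappa(H)f-f=J\big(\kappa(H)-\omega H^{-1}\big)f+\big(\omega JH^{-1}f-f\big)
\]
are $O(\|f\|_X)$ in $L^2$.
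\end{pf}

\begin{lemma}\label{Lrage}
Let $\pi\in C_c^\infty(\R)$ be supported within distance $8\delta$ of $\{\pm\omega\}$. There is a function $\eta(\tau)\to0$, as $\tau\to\infty$, such that for $f\in Z^c$
\[
\frac1\tau\int_0^\tau\|\pi(H)e^{-isH}f\|_*^2\,ds\le\eta(\tau)\|f\|_X^2 .
\]
\end{lemma}

\begin{pf}
By Lemma \ref{Lnorm}, $e^{-isH}$ extends to a unitary group on the closure of $Z^c$ in $X$, with the norm $\mathcal B^{1/2}$. By (iv) and Lemma \ref{Lspec}, the eigenvalues of its generator lie in $\Lambda$. So $\pi(H)$ maps into the continuous subspace. The RAGE theorem \cite[Theorem 5.8]{CFKS} says that, on this subspace, the time averages of a compact operator tend to zero in norm. This proves the claim for $\|\cdot\|_\loc$.

If $N=3$, note that $v(s)=\pi(H)e^{-isH}f$ solves $i\partial_sv=JL_0v+J\mathcal Vv$. By the Strichartz estimates \cite{KT}, on $[0,\tau]$ we have $v=v_1+v_2$ with $\|v_1\|_{L^{10}_{s,x}}\lesssim\|\nabla v(0)\|_2$ and $\|v_2\|_{L^2L^6}\lesssim\|\mathcal Vv\|_{L^2L^{6/5}}$. Since $\|\mathcal Vv\|_{6/5}\lesssim\|v\|_\loc$, the claim follows.
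\end{pf}

\subsection{The nonresonance conditions}

\begin{pf}[Proof of Theorem \ref{dense}]
We lower the threshold $\omega$ by changing only the far tail of the soliton. By Lemma \ref{Lspec}, $\Sigma=\Lambda\cup\{\pm\omega\}$ is compact and countable. Choose $\tilde\omega<\omega$, as close to $\omega$ as we like, with $\tilde\omega\notin\Sigma+\Sigma$ and $2\tilde\omega\notin\Sigma$. Let $c=\omega-\tilde\omega$.

Let $Y$ be a positive decaying radial solution of $\Delta Y=2\tilde\omega Y$ for $r=|x|>0$. Put $h_0=-U'/U$, $h_1=-Y'/Y$ and $e=h_0-h_1$. The usual asymptotics of the radial equations give $e=e_\infty+O(r^{-2})$, where $e_\infty=\sqrt{2\omega}-\sqrt{2\tilde\omega}$, and the first three derivatives of $e$ are $O(r^{-3})$. Note that $c>\frac12e_\infty^2$.

Take $\beta\in C_c^\infty(\R)$, positive on $(1,2)$ and zero elsewhere, with $\int\beta^2=1$. Let $\zeta(s)=\int_0^s\beta^2$. Below, $\beta$ and $\zeta$ are evaluated at $r/R$, with $R$ large. Set
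\[
h=(1-\zeta)h_0+\zeta h_1,\qquad\tilde U(r)=U(0)e^{-\int_0^rh},\qquad\tilde V_-=\frac{\Delta\tilde U}{2\tilde U}.
\]
Define $\tilde W$ by $\tilde W(0)=0$, by $\tilde W'(\tilde U(r))=2(\tilde V_-(r)-\tilde\omega)\tilde U(r)$ for $r\ge R$, and by $\tilde W'(s)=W'(s)+2cs$ for $s\ge U(R)$. Then $\tilde W$ is smooth and vanishes near $0$, so (i) holds, and $(\tilde U,\tilde\omega)$ is a soliton. Its potentials are $\tilde V_\pm=V_\pm$ for $r\le R$, $\tilde V_\pm=\tilde\omega$ for $r\ge2R$, and in between
\[
\tilde V_-=(1-\zeta)V_-+\zeta\tilde\omega-\tfrac12\zeta(1-\zeta)e^2+\frac{\beta^2e}{2R},\qquad\tilde V_+=\tilde V_--\frac{\tilde V_-'}{h}.
\]
As $R\to\infty$, $\tilde U\to U$ in $H^1$, while $\tilde V_\pm-V_\pm$ and $\tilde W''-W''$ are uniformly $O(c)+o(1)$. This gives the required closeness, and also (iii), which is an open condition.

To prove (iv), fix $c$. For $R\le r\le2R$ we have, with $c_1>0$,
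\[
r\tilde V_\pm'=-\frac rR\beta^2\Big(c+\tfrac12(1-2\zeta)e_\infty^2\Big)+O\Big(\frac\beta R+\frac1{R^2}\Big)\le-c_1\beta^2+\frac C{R^2}.
\]
By compactness on the annulus $1<|x|<2$ and scaling, for each $\eta'>0$
\[
R^{-2}\int_{R<r<2R}f^2\le\eta'\int|\nabla f|^2+C_{\eta'}R^{-2}\int\beta^2f^2 .
\]
Let $(a,b)\in X\times X$ solve the new system (\ref{eig}) for some $\lambda$. Then (\ref{virial}) holds with $\tilde V_\pm$. This includes the case $\lambda=\pm\tilde\omega$: for $r>2R$, $a\pm b$ is harmonic with finite Dirichlet integral and $a\mp b$ decays exponentially, so the boundary terms vanish. For large $R$ the last two displays give
\[
\|\nabla a\|_2+\|\nabla b\|_2\le C(\|a\|_\loc+\|b\|_\loc),
\]
with $C$ independent of $R$ and $\lambda$. Now take $R_n\to\infty$ and nonzero solutions with values $\lambda_n$. As in Lemma \ref{Lspec}, after normalization a subsequence converges to a nonzero solution in $X\times X$ of the original system. So the $\lambda_n$ are bounded and accumulate only in $\Sigma$. Hence, for large $R$, all such $\lambda$ lie in an arbitrarily small neighborhood of $\Sigma$. By the choice of $\tilde\omega$, and since $0\in\Sigma$, (iv) follows.
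\end{pf}

\section{The dynamics of the soliton in a wave}

The function $u(t,x)=\e^{N/2}e^{-i\omega t}\psi(\e^2t,\e x)$ solves
\begin{equation}\label{micro}
i\partial_tu=L_0u+g(u)+\e^2V_\e u,\qquad V_\e(x)=V(\e x).
\end{equation}
In these variables the soliton is almost stationary, and the wave oscillates like $e^{-i\omega t}$. For $\Gamma f=e^{i\gamma}f(\cdot-q)$, with $\gamma\in\R$ and $q\in\R^N$, let
\[
d(u)=\inf_\Gamma\|\Gamma^{-1}u-U\|_X .
\]
This section is devoted to the following stability result.

\begin{prop}\label{stab}
For every $M$ there is $K$ with the following property. For every $T>0$ and $\e<\e_0(M,T)$, if $\|u(0)\|_2\le M$ and $d(u(0))\le M\e$, then $d(u(t))\le K\e$ for $0\le t\le T/\e^2$.
\end{prop}

By continuity it suffices to assume that
\[
d(u(t))\le2K\e\quad\text{on }I=[0,t_1],\qquad t_1\le T/\e^2,
\]
and to prove that $d(u(t_1))\le C_0\e$. Here and below, \emph{$C_0$ denotes constants independent of $K$ and $T$}. The symbols $\lesssim$, $O$ and $o$ may depend on $K$ and $T$, but they are uniform in $u$ and $t_1$. Note that $\|u(t)\|_{H^1}\le C_0$ on $I$.

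\subsection{Definition of the soliton}

The implicit function theorem gives $C^1$ parameters $\gamma(t)$, $q(t)$ on $I$ such that
\[
u(t)=\Gamma(t)(U+z(t)),\qquad\la z,i\Theta\ra=\la z,x_jU\ra=0,\qquad\|z(t)\|_X\le C_0d(u(t)).
\]
With $\mathcal R(z)=g(U+z)-g(U)-g'(U)z$ we have
\[
\partial_tz=-iLz-i\mathcal R(z)-i\e^2V_\e(\cdot+q)(U+z)+(\dot q\cdot\nabla-i\dot\gamma)(U+z).
\]

Decreasing $p$, we may assume that $p=3$ if $N=3$ and $p\le5$ if $N=2$. Put $\mu(z)=|z|^{p-1}+|z|^4$ if $N\ge2$. Put $\mu(z)=|z|^{p-1}$ if $N=1$; in this case all our functions are bounded. Then $|g'|\lesssim\mu$ and $|\mathcal R(z)|\lesssim U(|z|^2+|z|^4)+\mu(z)|z|$. Since $N(p-1)/2>2$, the Gagliardo--Nirenberg inequality gives $\sigma\in(0,1]$ such that
\begin{equation}\label{GN}
\int\mu(f)|f||h|\lesssim\e^{2+\sigma}\quad\text{if }\ \|f\|_2+\|h\|_2\lesssim1,\ \ \|\nabla f\|_2+\|\nabla h\|_2\lesssim\e .
\end{equation}
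If in addition $\|f\|_X+\|h\|_X\lesssim\e$, then in the same way
\begin{equation}\label{NL}
\|\mathcal R(f)\|_{H^{-1}}\lesssim\e^2,\qquad|\la\mathcal R(f),h\ra|\lesssim\e^{2+\sigma}.
\end{equation}
If the hypotheses hold with an extra factor $b\in[1,\e^{-1/4}]$, the conclusions hold with a fixed power of $b$. We let $\ell=\e^{-\vartheta}$, with $\vartheta>0$ so small that $\ell^C\e^{\sigma}\to0$ for the finitely many exponents $C$ arising in this way below. Times in $[\ell,t_1-\ell]$ are called \emph{interior}. The part $|s|>\ell/2$ of a Schwartz kernel contributes $O(\e^{10})$, and we drop it without comment.

Pairing the equation of $z$ with $i\Theta$ and $x_jU$, and using $L_-(x_jU)=-\partial_jU$, we get
\begin{equation}\label{mod}
|\dot\gamma|+|\dot q|\le C_0\|z\|_X+O(\e^2),\qquad m\dot q=2\im\int\bar z\,\nabla U+O(\e^2).
\end{equation}

For short times we freeze the parameters. If $t_0,t_0+s\in I$ and $|s|\le\ell$, let $\tilde z(s)=\Gamma(t_0)^{-1}u(t_0+s)-U$. Then $\|\tilde z(s)\|_X\lesssim\e\la s\ra$ and
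\begin{equation}\label{frozen}
i\partial_s\tilde z=L\tilde z+F,\qquad F=\mathcal R(\tilde z)+\e^2V_\e(\cdot+q(t_0))(U+\tilde z).
\end{equation}

\begin{lemma}\label{Lshort}
The error $e(s)=\tilde z(s)-S(s)z(t_0)$ satisfies
\[
\|e(s)\|_*\lesssim\e^{9/8}\la s\ra^C,\qquad|\la iz(t_0),e(s)\ra|\le(C_0+o(1))\e^2\la s\ra^C .
\]
\end{lemma}

\begin{pf}
Duhamel's formula, Lemma \ref{Lnorm} and (\ref{NL}) give $\|e\|_{H^{-1}}\lesssim\e^2\la s\ra^C$. Also $\|\nabla e\|_2\lesssim\e\la s\ra$. Interpolation gives $\|e\|_2\lesssim\e^{3/2}\la s\ra^C$, and then the first bound. Since $S$ preserves $\la iz,z'\ra$,
\[
\la iz(t_0),e(s)\ra=-\int_0^s\la S(s')z(t_0),F(s')\ra\,ds' .
\]
We estimate $\mathcal R(\tilde z)$ by (\ref{NL}). The term with $V_\e$ is estimated in $L^2$, which only involves $C_0$.
\end{pf}

\subsection{Analysis of the frequencies}

We now \emph{redefine} $u$ outside $I$. We let $\Gamma(t)$ be constant on each of the two half-lines, continuously at $0$ and $t_1$, and we put $z=0$ and $u=\Gamma U$ there. Then on all of $\R$
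\begin{equation}\label{ext}
i\partial_tu=L_0u+g(u)+\mathbf 1_I\e^2V_\e u+i\Gamma(0)z(0)\,\delta_{t=0}-i\Gamma(t_1)z(t_1)\,\delta_{t=t_1}.
\end{equation}

We use the following filters. Their symbols are real and even, so their kernels are real.
\begin{itemize}
\item $P_0$ has symbol $1$ near $0$, supported in $[-\delta,\delta]$.
\item $P_1$ has symbol $1$ on $[-2\delta,2\delta]$, supported in $[-3\delta,3\delta]$.
\item $P_\Lambda$ and $P_\omega$ have symbol $1$ within distance $3\delta$ of $\Lambda$ and of $\{\pm\omega\}$ respectively, supported within distance $4\delta$.
\item $P_r=1-P_\Lambda-P_\omega=p_r(D)$.
\end{itemize}
Put
\[
Q=P_0(\Gamma U),\qquad w=u-Q=w_\Lambda+w_\omega+w_r,\qquad w_\bullet=P_\bullet w .
\]
In this subsection and the next, the norms $X$, $\loc$, $*$ of a function at time $t$ are centered at $q(t)$. We write $\|f\|_{2,\loc}$ and $\|f\|_{2,*}$ for their $L^2$ norms over $t\in\R$, and $\rho$ for $\la x-q(t)\ra^{-n}$ with $n$ arbitrarily large.

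By (\ref{mod}),
\begin{equation}\label{wb}
|Q-\Gamma U|+|\nabla(Q-\Gamma U)|\lesssim\e\rho,\qquad\|w\|_2\lesssim1,\qquad\|w\|_X\lesssim\e .
\end{equation}
These bounds hold with an additional factor $\la\dist(t,I)\ra^{-n}$, which we leave implicit here and in the bounds derived from them. So a bound $a$ at each time gives $a/\e$ in $L^2(dt)$ and $a/\e^2$ in $L^1(dt)$. Filters preserve the bounds on $w$, and they are bounded for $\|\cdot\|_{2,\loc}$.

Let $c_j=D^jg(Q)/j!$ and $a_j=P_1c_j$ for $j=0,1,2$. These functions are $O(\rho)$, and
\begin{equation}\label{coef}
|c_j-a_j|\lesssim\e^{3-j}\rho,\qquad|a_1(t+s)-a_1(t)|\lesssim\e\la s\ra^{C_n}\rho .
\end{equation}
Indeed $|Q(t+s)-Q(t)|\lesssim\e\la s\ra^{C_n}\rho$, which gives the second bound. For the first, expand $c_j(t+s)$ around $Q(t)$ to order $2-j$. The Taylor polynomial has frequencies in $[-2\delta,2\delta]$ as a function of $s$, so $1-P_1$ only sees the remainder.

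By (\ref{wb}), $\|w\|_{2,\loc}\lesssim1$. The next two lemmas improve this bound, except at the frequencies of $\Lambda$.

\begin{lemma}\label{Lomega}
If $\pi$ is as in Lemma \ref{Lrage}, then $\|\pi(D)w\|_{2,*}=o(1)$.
\end{lemma}

\begin{pf}
We have $\pi(D)w=\pi(D)u$. Fix $\tau$ and an interior time $t_0$. By Lemma \ref{Lshort}, for $0\le s\le\tau$ the function $\Gamma(t_0)^{-1}\pi(D)u(t_0+s)$ is the first component of $\pi(H)e^{-isH}\vec z_\perp(t_0)$, up to $o(\e)$ in $\|\cdot\|_*$. Cover the interior times by intervals of length $\tau$ and apply Lemma \ref{Lrage}. The other times contribute $O(\e^2\ell)$. Hence $\|\pi(D)w\|_{2,*}^2\lesssim\eta(\tau)+o(1)$, and $\tau$ is arbitrary.
\end{pf}

\begin{lemma}\label{Lsmooth}
$\|w_r\|_{2,\loc}\lesssim\e$.
\end{lemma}

\begin{pf}
\emph{Step 1: the source.} We claim that
\[
(i\partial_t-L_0)w=g'(\Gamma U)w+F_0+F_1+F_2+F_3+F_4+\text{the two impulses of (\ref{ext})},
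\]
where $F_0=a_0+(L_0-i\partial_t)Q$, so that $P_rF_0=0$, and
\[
\|\la x-q\ra^3F_1\|_2\lesssim\e^2,\quad\|F_2\|_X\lesssim\e^3,\quad\|F_3\|_2\lesssim\e^3,\quad\|F_4\|_{6/5}\lesssim\e^5,
\]
with $F_4=0$ if $N\le2$. In fact, by (i) and (\ref{coef}),
\[
|g(u)-a_0-g'(\Gamma U)w-g(w)|\lesssim\rho\,(\e^3+\e|w|+|w|^2+|w|^4).
\]
This goes into $F_1$, except that for $N=3$ the part where $|w|>1$ is $O(|w|^5)$ and goes into $F_4$. The term $\mathbf 1_I\e^2V_\e\Gamma U$ goes into $F_1$. The term $\e^2V_\e\Gamma z$ goes into $F_2$, because $\nabla V_\e=O(\e)$.

To treat $g(w)$, split $w=w'+w''$ smoothly into the spatial frequencies $|\xi|\lesssim1$ and $|\xi|\gtrsim1$. Then $\|w''\|_{H^1}\lesssim\e$. The Bernstein and Gagliardo--Nirenberg inequalities give $\|\mu(w')\|_\infty\lesssim\e^2$. So $g(w')$ goes into $F_2$. Finally $|g(w)-g(w')|\lesssim(\mu(w')+\mu(w''))|w''|$ goes into $F_3$, except for the term $|w''|^5$ when $N=3$, which goes into $F_4$.

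\emph{Step 2: the free propagator.} The function $w$ decays as $t\to-\infty$. So $w_r$ is the convolution in time of the source with
\[
\mathcal G(s)=P_r\big(-i\mathbf 1_{s>0}e^{-isL_0}\big)=-i\mathbf 1_{s>0}\,p_r(L_0)e^{-isL_0}+\phi(s,L_0).
\]
Here $\phi(s,E)$ is a tail integral of the Schwartz kernel of $1-P_r$, and it is $O(\la s\ra^{-n})$ together with all its derivatives in $E$. The multiplier $p_r(L_0)$ vanishes for small $|\xi|$. By nonstationary phase, the kernel of $p_r(L_0)e^{-isL_0}$ is $O(|s|^{-n})$ for $|s|\ge1$ and $|x-x'|\le c|s|$. Therefore
\begin{equation}\label{decay}
\|\la x\ra^{-3}\mathcal G(s)\la x-y\ra^{-3}\|_{L^2\to L^2}\lesssim\la s\ra^{-3}\qquad\text{if }|y|\lesssim\e|s| .
\end{equation}
The same holds for $p_r(L_0)^2e^{-isL_0}$. Since $|q(t)-q(t')|\lesssim\e|t-t'|$, the $TT^*$ argument gives $\|\mathcal G(\cdot-t_0)f\|_{2,\loc}\lesssim\|f\|_2$. We also have
\[
\|\mathcal G(\cdot-t_0)f\|_{2,\loc}\lesssim\|f(\cdot+q(t_0))\|_X .
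\]
To see this, split off the low frequencies of $f$, on which $p_r(L_0)=0$. The rest of $f$ has $L^2$ norm $O(\|\nabla f\|_2)$. On the low frequencies, $\mathcal G(s)$ is a convolution whose kernel decays rapidly in $s$ and $x$.

It follows that the impulses, $F_2$ and $F_3$ contribute $O(\e)$ to $\|w_r\|_{2,\loc}$. So does $F_1$, by (\ref{decay}). So does $F_4$, by the endpoint Strichartz estimate $L^2L^{6/5}\to L^2L^6$ \cite{KT}.

\emph{Step 3: the linear term.} Let $\zeta=\Gamma^{-1}w$, so that $g'(\Gamma U)w=\Gamma g'(U)\zeta$. The operator $\Gamma(t)^{-1}\Gamma(t-s)$ is a rotation and a translation of size $O(\e|s|)$. Its difference from the identity costs one derivative and gains the factor $\e|s|$. By (\ref{decay}) and (\ref{wb}), we can therefore commute $\Gamma$ through $P_r$ and through the convolution with $\mathcal G$. The error is $O(\e^2)$ in $\|\cdot\|_\loc$ at each time. Thus, with weights centered at the origin,
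\[
\|\Gamma^{-1}w_r-P_r\zeta\|_{2,\loc}+\|P_r\zeta-\mathcal G*(g'(U)\zeta)\|_{2,\loc}\lesssim\e .
\]
In vector form, the Fourier transform in time of the second expression is $p_r(\nu)(1-B(\nu))$ applied to the transform of $\vec\zeta$. Lemma \ref{Lres} and Plancherel's theorem give $\|P_r\zeta\|_{2,\loc}\lesssim\e$.
\end{pf}

\subsection{The exchange of charge}

The next lemma bounds the total charge that the wave loses or gains. It is the heart of the proof.

\begin{lemma}\label{Lflux}
$\displaystyle\mathcal F:=\int_\R\la g(u),\K u\ra\,dt=o(\e^2)$.
\end{lemma}

\begin{pf}
We have $\K u=\K w$. By (i), (\ref{coef}) and Taylor's formula for $g(Q+w)-g(w)$,
\[
g(u)=a_0+a_1w+a_2(w,w)+g(w)+O\big(\rho\,(\e^3+|w|^3+|w|^4)\big).
\]
The product of the remainder with $\K w$ is $O(\e^3\|\K w\|_\loc+\e^5)$. By Lemma \ref{Lomega} its time integral is $o(\e^2)$. The term $a_0$ contributes nothing, because its frequencies are disjoint from those of $\K w$.

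For the next two terms we regard $w$ as $\R^2$-valued. Then $a_1$ and $a_2$ are symmetric tensors with frequencies in $[-3\delta,3\delta]$, and $\K$ acts on each component with symbol $-i\kappa$.

\emph{The quadratic term.} It equals $\frac12\int\la w,(a_1\K-\K a_1)w\ra\,dt$. As a symmetric bilinear form, its symbol contains the factor $\kappa(\nu_1)+\kappa(\nu_2)$, where $|\nu_1+\nu_2|\le3\delta$. This factor vanishes if $\nu_1$ is within $4\delta$ of $\Lambda\cup\{\pm\omega\}$. So we may replace both copies of $w$ by $w_r$. By (\ref{coef}) and Lemma \ref{Lsmooth}, the result is $O(\e\|w_r\|^2_{2,\loc})=O(\e^3)$.

\emph{The cubic term.} Symmetrize $\int\la a_2(w,w),\K w\ra\,dt$. The resulting trilinear form $\mathcal T$ has the factor $\kappa(\nu_1)+\kappa(\nu_2)+\kappa(\nu_3)$ in its symbol, where $|\nu_1+\nu_2+\nu_3|\le3\delta$. Three kinds of terms vanish.
\begin{itemize}
\item $\mathcal T(w_\Lambda,w_\Lambda,\cdot)=0$. Here $\nu_3$ is within $11\delta$ of $\Lambda+\Lambda$, so all three values of $\kappa$ are zero.
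\item $\mathcal T(w_\omega,w_\omega,w_\Lambda)=0$. If $\nu_1$ and $\nu_2$ have opposite signs, the factor is $1-1+0$. Equal signs would imply $\dist(2\omega,\Lambda)\le15\delta$.
\item $\mathcal T(w_\omega,w_\omega,w_\omega)=0$, since $|\nu_1+\nu_2+\nu_3|\ge\omega-12\delta>3\delta$.
\end{itemize}
Every remaining term has one factor $w_r$ and a second factor $f\in\{w_r,w_\omega\}$. Use H\"older's inequality in $L^2\times L^3\times L^6$, and interpolate $L^3$ between $L^2$ and $L^6$. By (\ref{wb}) such a term is
\[
O\big(\|w_r\|_{2,\loc}\,\|f\|_{2,\loc}^{1/2}\;\e\big),
\]
which is $o(\e^2)$ by Lemmas \ref{Lomega} and \ref{Lsmooth}.

\emph{The term $g(w)$.} Put $v=\kappa(D)w$, $b=w-v$ and $\Delta_sf(t)=e^{i\omega s}f(t+s)-f(t)$. By (\ref{micro}) and (\ref{mod}), $\partial_t(e^{i\omega t}\Gamma z)=O(\e)$ in $H^{-1}$ on $I$. Together with (\ref{wb}), this gives $\|\Delta_sw(t)\|_{H^1}\lesssim\e\la s\ra$ if $t,t+s\in I$. A filter whose symbol vanishes at $\omega$ has the form $f\mapsto\int\xi(s)\Delta_sf\,ds$, with $\xi$ a Schwartz function. Hence, at interior times,
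\[
\|b\|_{H^1}\lesssim\e,\qquad\|\Delta_sw\|_{H^1}+\|\Delta_sv\|_{H^1}\lesssim\e\la s\ra\quad(|s|\le\ell/2).
\]
By (\ref{GN}), the other times contribute $O(\ell\e^{2+\sigma})=o(\e^2)$ to each integral below.

Since $\la g(f),if\ra=0$ for every $f$, we have $\la g(w),\K w\ra=\la g(w),ib\ra$. If $N\le2$, let $f=w$. If $N=3$, let $f=v$. In the latter case
\begin{align*}
|\la g(w)-g(v),ib\ra|&=|\la g(v+b)-g(v)-g(b),ib\ra|\\
&\lesssim\int|v||b|^2\big(|v|+|b|+|v|^3+|b|^3\big)\lesssim\e^3\|v\|_*+\e^6 ,
\end{align*}
by H\"older's inequality on unit cubes. The time integral of this is $o(\e^2)$ by Lemma \ref{Lomega}. It remains to estimate $\int\la g(f),ib\ra\,dt$.

Let $\Xi=1-P_0(D-\omega)$, where $P_0(\cdot)$ stands for the symbol of $P_0$. This filter is self-adjoint, its symbol vanishes at $\omega$, and $\Xi b=b$. So we may replace $g(f)$ by $\Xi g(f)=\int\xi(s)\Delta_sg(f)\,ds$. By gauge invariance,
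\[
|\Delta_sg(f)|\lesssim\big(\mu(f(t))+\mu(f(t+s))\big)|\Delta_sf| .
\]
If $N\le2$, then $\|\mu(w)\|_{L^n}=o(\e^2)$ for large $n$, because $N(p-1)/2>2$. This gives $o(\e^4)$ at each interior time. If $N=3$, we get $O(\e^2\|v\|_{2,*}^2+\e^4)$ after integration in time. In both cases the total is $o(\e^2)$.
\end{pf}

\subsection{The first integrals}

\begin{pf}[Proof of Proposition \ref{stab}]
Let $z_0=z(0)$. If $t_1\ge\ell$, let $z_1=z(t_1)$. If $t_1<\ell$, let $z_1=\tilde z(t_1)$, with the parameters frozen at $t_0=0$. We first show that
\begin{equation}\label{charge}
|\mathcal C(z_1)-\mathcal C(z_0)|\le C_0\e^2 .
\end{equation}

Let $t_1<\ell$. By (\ref{frozen}), $\frac d{ds}\mathcal C(\tilde z)=2\la A\tilde z,-iF\ra$. The term with $\mathcal R$ is $O(\e^{2+\sigma}\ell^C)$ by (\ref{NL}). In the term with $V_\e$ we use $\la\tilde z,iV_\e\tilde z\ra=0$ and $\|A\tilde z-\tilde z\|_2+\|A\tilde z\|_X\lesssim\e\ell$, from Lemma \ref{Lcharge}. That term is $O(\e^3\ell)$. This gives (\ref{charge}).

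Let $t_1\ge\ell$. We test (\ref{ext}) with $\K u$, which is a Schwartz function of $t$ with values in $H^1$. The operator $\K$ is antisymmetric and commutes with the symmetric operators $i\partial_t$, $L_0$ and $V_\e$. So the terms $i\partial_tu$ and $L_0u$ give zero, and
\[
\e^2\int_I\la V_\e u,\K u\ra\,dt=-\e^2\int_{\R\setminus I}\la V_\e\Gamma U,\K w\ra\,dt=O(\e^3).
\]
Since $\int k=0$, we have $\Gamma(0)^{-1}\K u(0)=\int_0^\ell k(s)\tilde z(s)\,ds+O(\e^{10})$. The same holds at $t_1$, with the integral over $[-\ell,0]$. By Lemma \ref{Lshort} and (\ref{half}), the two impulses give $-\frac12\mathcal C(z_0)$ and $\frac12\mathcal C(z_1)$, up to $C_0\e^2$. Thus $|\mathcal C(z_1)-\mathcal C(z_0)+2\mathcal F|\le C_0\e^2$, and (\ref{charge}) follows from Lemma \ref{Lflux}.

We now use the conservation of mass and energy. Let $E(u)=\int\frac12|\nabla u|^2+2G(u)$. Both $E(u)$ and $E(u)+\omega\|u\|_2^2$ vary by at most $C_0\e^2$ on $I$. By (\ref{NL}), for $j=0,1$,
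\begin{align*}
E(U+z_j)+\omega\|U+z_j\|_2^2&=E(U)+\omega m+\la Lz_j,z_j\ra+o(\e^2),\\
E(U+z_j)&=E(U)-2\omega\la U,z_j\ra+O(\e^2\ell^2).
\end{align*}
Hence $|\la Lz_1,z_1\ra-\la Lz_0,z_0\ra|\le C_0\e^2$ and $|\la U,z_1\ra|\le C_0\e$. Combining this with (\ref{charge}) and (\ref{coer}), we get $\dist_X(z_1,\ker L)\le C_0\e$. The component in $\ker L$ is removed by changing $\gamma$ and $q$, with an error $O(\e^2\ell^2)$. So $d(u(t_1))\le C_0\e$, and we take $K=\max(C_0,M)$.
\end{pf}

\section{The limit dynamics}

We return to the original variables.

\subsection{The equations of the wall}

Let $N=1$ and $q\in C^1([0,T])$. Let $\varphi\in L^\infty H^1\cap CL^2$ satisfy the first line of (\ref{piston}). Then $\Phi(t,y)=\varphi(t,y+q(t))$ is bounded in $H^1_0(\R\setminus\{0\})$, and
\begin{equation}\label{moving}
i\partial_t\Phi=-\tfrac12\partial_y^2\Phi+F,\qquad F=i\dot q\,\partial_y\Phi+V(y+q)\Phi,
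\end{equation}
in $L^\infty H^{-1}(\R\setminus\{0\})$. In particular the mass on each half-line is conserved. We shall obtain the motion of the soliton, in every dimension, in the form
\begin{equation}\label{balance}
m\dot q(t)+\mathbf P(\varphi(t))=m\bar v+\mathbf P(\varphi_0)-\int_0^t\Big(m\nabla V(q)+\int\nabla V|\varphi|^2dx\Big)ds .
\end{equation}
Note that
\begin{equation}\label{Plip}
|\mathbf P(f)-\mathbf P(h)|\le\|f-h\|_2\big(\|\nabla f\|_2+\|\nabla h\|_2\big).
\end{equation}

\begin{lemma}\label{Lwall}
For $q$ and $\varphi$ as above, with $\varphi(0)=\varphi_0$, the traces $\partial_y\Phi(t,0^\pm)$ exist in $L^2_\loc(0,T)$. The second line of (\ref{piston}), with $\dot q(0)=\bar v$, is equivalent to (\ref{balance}). There is at most one such solution with given $(\bar q,\bar v,\varphi_0)$.
\end{lemma}

\begin{pf}
Mollify (\ref{moving}) in time. The mollified functions $\Phi^\eta$ are smooth in $t$ with values in $H^2\cap H^1_0(0,\infty)$. Multiplication by $\partial_y\bar\Phi^\eta$ gives
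\[
\frac d{dt}\im\int_0^\infty\bar\Phi^\eta\partial_y\Phi^\eta=\tfrac12|\partial_y\Phi^\eta(t,0^+)|^2+2\re\int_0^\infty\bar F^\eta\,\partial_y\Phi^\eta .
\]
The same identity holds for $\Phi^\eta-\Phi^{\eta'}$. Locally in time, $\Phi^\eta\to\Phi$ in $L^2H^1$ and $F^\eta\to F$ in $L^2L^2$. Testing with a nonnegative function of $t$, we see that the traces converge in $L^2_\loc$. On the left half-line the boundary term has the opposite sign. In the limit
\[
\frac d{dt}\mathbf P(\varphi)=\tfrac12|\partial_y\Phi(t,0^+)|^2-\tfrac12|\partial_y\Phi(t,0^-)|^2-\int V'|\varphi|^2 ,
\]
which proves the equivalence.

For two solutions let $n(t)=\|\Phi_1-\Phi_2\|_2$. The $L^2$ estimate for the difference of (\ref{moving}) gives the first inequality below, and (\ref{balance}), (\ref{Plip}) give the second:
\[
n(t)\lesssim\int_0^t\big(|\dot q_1-\dot q_2|+|q_1-q_2|\big),\qquad
|\dot q_1-\dot q_2|(t)\lesssim n(t)+\int_0^t\big(n+|q_1-q_2|\big).
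\]
By Gronwall's lemma the solutions coincide.
\end{pf}

\subsection{The equation of dynamics as $\e\to0$}

\begin{pf}[Proof of Theorem \ref{main}]
By (\ref{data}), $\|u(0)\|_2\le M$ and $d(u(0))\le M\e$ for some $M$. Proposition \ref{stab} gives the decomposition $u=\Gamma(U+z)$ on $[0,T/\e^2]$, with $\|z\|_X\le C\e$. We scale it back. This defines $\theta_\e$, $q_\e$ and $\varphi_\e$, and together with (\ref{mod}) it proves (\ref{bound}). At $t=0$ the parameters in $\Gamma$ differ by $O(\e)$ from those of the data. So $q_\e(0)\to\bar q$ and $\varphi_\e(0)\to\varphi_0$ in $L^2$. Along a subsequence, $q_\e\to q$ uniformly.

\emph{The wave.} On compact sets disjoint from the curve $x=q(t)$, the difference $\psi_\e-\varphi_\e$ is exponentially small. There
\[
|W_\e'(\psi_\e)|\lesssim\e^{N(p-1)/2-2}|\psi_\e|^p+\e^{2N-2}|\psi_\e|^5,
\]
without the last term if $N=1$. By (\ref{bound}) this tends to $0$ in $L^1_{x,\loc}$, uniformly in $t$. So $\varphi_\e$ is equicontinuous in $L^2_\loc$ away from the curve.

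The $H^1$ bound makes the mass of $\varphi_\e$ in small balls uniformly small. The continuity equation shows that the mass of $\psi_\e(t)$ in $|x|>2r$ is at most its initial mass in $|x|>r$ plus $O(1/r)$, for large $r$. By the Arzel\`a--Ascoli theorem, a subsequence of $\varphi_\e$ converges in $C([0,T],L^2)$ to some $\varphi\in L^\infty H^1$. This function solves the linear Schroedinger equation for $x\ne q(t)$.

\emph{The particle.} The second formula in (\ref{mod}) becomes
\[
m\dot q_\e=\mathbf P(\psi_\e)-\mathbf P(\varphi_\e)+O(\e).
\]
By (\ref{Plip}), $\mathbf P(\varphi_\e)\to\mathbf P(\varphi)$ uniformly in $t$. The functions $U_\e$ tend weakly to $0$ in $L^2$, and $\nabla\varphi_{0,\e}$ converges strongly. Hence $\mathbf P(\psi_\e(0))\to m\bar v+\mathbf P(\varphi_0)$. Moreover $\int U_\e(x-q_\e)|\varphi_\e|\,dx\to0$, so
\[
\frac d{dt}\mathbf P(\psi_\e)=-\int\nabla V|\psi_\e|^2\longrightarrow-m\nabla V(q)-\int\nabla V|\varphi|^2
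\]
uniformly in $t$. Therefore $q_\e\to q$ in $C^1$, and (\ref{balance}) holds.

\emph{The case $N\ge2$.} There are $\zeta_n\in C_c^\infty(\R^N)$, equal to $1$ near $0$, with $\zeta_n\to0$ in $H^1$. For any test function $\eta$, the functions $\eta(t,x)(1-\zeta_n(x-q(t)))$ vanish near the curve and converge to $\eta$ in $H^1(\R^{1+N})$. So $\varphi$ solves the linear equation everywhere. Then $\frac d{dt}\mathbf P(\varphi)=-\int\nabla V|\varphi|^2$, and (\ref{balance}) reduces to $\ddot q=-\nabla V(q)$ with $\dot q(0)=\bar v$.

\emph{The case $N=1$.} By (\ref{bound}), the mean of $|\varphi_\e(t)|^2$ over $B_\e(q_\e(t))$ is $O(\e)$, and $\varphi_\e(t)$ is uniformly H\"older continuous. Hence $\varphi(t,q(t))=0$, and Lemma \ref{Lwall} gives (\ref{piston}).

In both cases the limit is unique, so the whole family converges.
\end{pf}

\begin{pf}[Proof of Corollary \ref{push}]
The mass on each side of the wall is conserved, so $\varphi=0$ for $x>q(t)$. Thus $m\ddot q=\frac12|\partial_x\varphi(t,q(t)^-)|^2\ge0$. Suppose that $\dot q$ is constant on an open interval $I'$. Then both traces vanish, and $\varphi$ solves the free Schroedinger equation on all of $I'\times\R$. It also vanishes for $x>q(t)$. The only characteristic lines of this equation are $t=\text{const}$, so Holmgren's theorem gives $\varphi=0$ on $I'\times\R$. This contradicts $\|\varphi(t)\|_2=\|\varphi_0\|_2>0$.
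\end{pf}

\begin{thebibliography}{99}

\bibitem{AB} A. Abbondandolo, V. Benci, Solitary waves and Bohmian mechanics, \emph{Proc. Natl. Acad. Sci. USA} 99 (2002), 15257--15261.

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 2 (1975), 151--218.

\bibitem{AC} A. H. Ardila, R. Carles, Soliton dynamics for the cubic--quintic nonlinear Schr\"odinger equation with a potential, arXiv:2609.25648.

\bibitem{BM} D. Bambusi, A. Maspero, Freezing of energy of a soliton in an external potential, \emph{Comm. Math. Phys.} 344 (2016), 155--191.

\bibitem{BGM} V. Benci, M. Ghimenti, A. M. Micheletti, On the dynamics of solitons in the nonlinear Schr\"odinger equation, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 467--492.

\bibitem{BJ} J. C. Bronski, R. L. Jerrard, Soliton dynamics in a potential, \emph{Math. Res. Lett.} 7 (2000), 329--342.

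\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, AMS, 2003.

\bibitem{Cu} S. Cuccagna, The Hamiltonian structure of the nonlinear Schr\"odinger equation and the asymptotic stability of its ground states, \emph{Comm. Math. Phys.} 305 (2011), 279--331.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger operators}, Springer, 1987.

\bibitem{FLR} P. Forg\'acs, \'A. Luk\'acs, T. Roma\'nczukiewicz, Negative radiation pressure exerted on kinks, \emph{Phys. Rev. D} 77 (2008), 125012.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, I. M. Sigal, Solitary wave dynamics in an external potential, \emph{Comm. Math. Phys.} 250 (2004), 613--642.

\bibitem{GS} Z. Gang, I. M. Sigal, Relaxation of solitons in nonlinear Schr\"odinger equations with potential, \emph{Adv. Math.} 216 (2007), 443--490.

\bibitem{HZ} J. Holmer, M. Zworski, Soliton interaction with slowly varying potentials, \emph{Int. Math. Res. Not.} (2008), rnn026.

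\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, \emph{Amer. J. Math.} 120 (1998), 955--980.

\bibitem{Ke} S. Keraani, Semiclassical limit for nonlinear Schr\"odinger equation with potential II, \emph{Asymptot. Anal.} 47 (2006), 171--186.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{We} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, \emph{SIAM J. Math. Anal.} 16 (1985), 472--491.

\end{thebibliography}

\end{document}
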